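\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{coro}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Lat}{\mathbb L}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\SL}{\mathrm{SL}_2}
\newcommand{\Fock}{\mathscr F\!\mathit{ock}}
\newcommand{\Inv}{\mathscr I}
\newcommand{\F}{\mathcal F}
\newcommand{\U}{\mathcal U}
\newcommand{\m}{\mathfrak m}
\newcommand{\Con}{\mathsf C}
\newcommand{\no}[1]{{:}#1{:}}

\title{\Large\scshape Local fields of the fermionic DGFF and of the\\ uniform spanning tree on periodic lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}

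\begin{document}
\maketitle

\begin{abstract}
We determine the local fields of the fermionic discrete Gaussian free field (fDGFF) and of the uniform spanning tree (UST) on every periodic weighted graph, in every dimension $d\ge2$. Up to fields whose correlations decay faster than any power of the mesh, the fDGFF fields correspond bijectively to the fields of the symplectic fermions, and all renormalised correlation functions converge. We give a necessary and sufficient condition for the absence of exceptional fields. It holds on all planar periodic graphs and on $\Z^d$, but not in general. The UST fields correspond in the same way to the $\SL$-invariant gradient fields. In the planar case they form the $c=-2$ module $\bigoplus_{n\ge0}L(h_n)\otimes\overline L(h_n)$, where $h_n=n(n+1)/2$.
\end{abstract}

{\small\noindent Keywords: \emph{fermionic Gaussian free field, symplectic fermions, local fields, universality, periodic graphs, uniform spanning tree.}}

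\tableofcontents

\section{Introduction}

\paragraph{Lattice local fields and conformal field theory.}
A critical lattice model is expected to have the same local fields as the conformal field theory (CFT) describing its scaling limit. Hongler, Kyt\"ol\"a and Viklund \cite{HKV} gave this expectation a precise form: they took local observables modulo those invisible from a distance, and let the Virasoro algebra act on the quotient by discrete contour integrals. The construction was adapted to double dimers in \cite{AC1}. The quotient was first computed by Adame-Carrillo, Behzad and Kyt\"ol\"a \cite{ABK}, for the discrete Gaussian free field on $\Z^2$.

The closest work to ours is that of Adame-Carrillo and Ruszel \cite{AR}. They prove that the local fields of the fermionic discrete Gaussian free field (fDGFF) on $\Z^2$ form the logarithmic Fock space of the symplectic fermions \cite{Kau,AC2}, and that their correlations converge in simply-connected domains. The proof relies on the discrete holomorphic monomials of the square lattice. They deduce that local observables of the uniform spanning tree (UST) converge to CFT fields, without determining which fields arise.

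On other lattices, the results we know of concern particular observables at leading order. These include pattern fields \cite{KW}, the degree field, and the minimal height of the Abelian sandpile \cite{CCRR}. Recently, Elvidge and J\'arai \cite{EJ} extended the one-point function of the minimal height to periodic graphs with rotational symmetry, and showed that their formula can fail without that symmetry.

\paragraph{Contribution and discussion.}
We work on an arbitrary connected $\Z^d$-periodic graph with positive periodic conductances, $d\ge2$, which we call a periodic network. Its Laplacian is a matrix of Laurent polynomials, whose determinant we denote by $P$. Informally, a local field is \emph{silent} if its correlations are $O(\delta^N)$ for all $N$ as the mesh $\delta$ tends to $0$.

\medskip\noindent\textsc{\textbf{Theorem 1.}}
{\itshape On every periodic network,
\[
\{\text{local fields of the fDGFF}\}\,/\,\{\text{silent fields}\}\;\cong\;\{\text{fields of the symplectic fermions}\}.
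\]
For $d=2$ this is an isomorphism of representations of the symplectic fermions algebra. There is no non-zero silent field if and only if every irreducible factor of $P$ vanishes at $(1,\dots,1)$. This is the case for all planar networks and for $\Z^d$.}

\medskip\noindent\textsc{\textbf{Theorem 2.}}
{\itshape All renormalised correlation functions of local fields converge to the corresponding CFT correlation functions as soon as the Green's functions converge. In particular, they converge in every bounded domain, whatever its topology and boundary regularity. The renormalisation exponent of each non-silent field is sharp.}

\medskip\noindent\textsc{\textbf{Theorem 3.}}
{\itshape On every periodic network,
\[
\{\text{local fields of the UST}\}\,/\,\{\text{silent fields}\}\;\cong\;\{\text{$\SL$-invariant gradient fields}\},
\]
and correlation functions converge accordingly. On planar networks and on $\Z^d$ there are no non-zero silent fields.}

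\medskip
Theorems 1 and 2 contain the two main theorems of \cite{AR}. The quotient by silent fields is necessary, even for arbitrarily small perturbations of the square lattice (Example~\ref{ex:silent}). To our knowledge, Theorem 3 is new already on $\Z^2$. It is not a formal consequence of Theorem 1, because some invariant gradient fields of the fDGFF are not equivalent to any UST observable (Proposition~\ref{prop:strict}).

We take from \cite{ABK,AR} the reduction to linear fields by normal ordering. We replace discrete complex analysis by the local algebra of $P$ at $(1,\dots,1)$, in the spirit of the Liouville theorems of \cite{AL,KP}. That reducibility of $P$ produces rapidly decaying solutions is familiar from spectral theory \cite{KV}. The $\SL$ symmetry of tree observables goes back at least to \cite{CJSSS}. In the continuum, the generation of invariant fields by the energy field appears for $d=2$ in \cite{GRS}, and reading bilocal fields off light-cone singularities is an idea from axiomatic field theory; see \cite{NST}. We prove the form of these facts that we need, and bring it to the lattice by an operator product expansion (Lemma~\ref{lem:ope}).

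We obtain no rates of convergence. We also do not treat non-periodic graphs, or sandpile heights above the minimal one.

\paragraph{Organisation of the paper.}
Section~\ref{sec:back} describes the continuum theory and the networks. Section~\ref{sec:fields} defines lattice local fields, their dimensions and the current modes. The precise results are in Section~\ref{sec:results}, and all deferred proofs are in Section~\ref{sec:proofs}.

\section{Background}\label{sec:back}

\subsection{Wick's formula}
For a complex vector space $U$, let $\Gr(U)$ be the exterior algebra of $U\oplus U$. We write its generators as $\xi(f)$ and $\theta(f)$, linear in $f\in U$. The group $\SL=\SL(\C)$ acts by mixing $\xi$ and $\theta$. A bilinear form $K$ on $U$ defines a linear form on $\Gr(U)$ by
\[
\big\langle \xi(f_1)\theta(f_1')\cdots\xi(f_r)\theta(f_r')\big\rangle_K=\det\big(4\pi K(f_i,f_j')\big)_{i,j\le r},
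\]
with value $0$ on monomials having unequal numbers of $\xi$'s and $\theta$'s.

To \emph{contract} a pair $\xi(f)\theta(f')$ in a monomial is to anticommute it to the front and replace it by $4\pi K(f,f')$. Let $\Con_K$ be the operator summing over all single contractions. These operators commute with one another and are linear in $K$, and $\langle Q\rangle_K$ is the constant term of $e^{\Con_K}Q$. If $K$ is symmetric, $\Con_K$ commutes with $\SL$.

Wick's formula says that $e^{\Con_K}(Q_1\cdots Q_n)$ is obtained from the factors $e^{\Con_K}Q_j$ by summing over all sets of contractions between different factors. In particular, $\langle\prod_j e^{-\Con_{K'}}Q_j\rangle_K$ is the sum over complete contractions of $Q_1\cdots Q_n$, using $K$ between different factors and $K-K'$ within a factor.

\subsection{The symplectic fermions CFT}

\subsubsection{Space of fields}
Put $\nu=(d-2)/2$ and
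\[
W=\C[\partial_1,\dots,\partial_d]/(\partial_1^2+\dots+\partial_d^2)=\bigoplus_{k\ge0}W_k,\qquad W_+=\bigoplus_{k\ge1}W_k,
\]
graded by order. For $e\in\R^d$ write $\partial_e=e\cdot\partial$. The space of fields is $\Fock=\Gr(W)$. We give $\xi(s)$ and $\theta(s)$ the \textbf{dimension} $k+\nu$ for $s\in W_k$. This defines a grading $\Fock=\bigoplus_D\Fock_D$, $D\in\frac12\Z_{\ge0}$, with finite-dimensional pieces. The \textbf{gradient fields} are the elements of $\Gr(W_+)$, and
\[
\Inv=\Gr(W_+)^{\SL}=\bigoplus_{D\in\Z_{\geq0}}\Inv_D
\]
is the space of invariant gradient fields.

For $d=2$, let $\partial,\bar\partial$ be the Wirtinger derivatives. Then $W$ has the basis $1$, $s_k=\partial^k/(k-1)!$ and $\bar s_k=\bar\partial^k/(k-1)!$, $k\ge1$. For $k>0$, let $\chi_{-k}$ and $\eta_{-k}$ be multiplication by $\xi(s_k)$ and $\theta(s_k)$. For $k\ge0$, let $\chi_k,\eta_k$ be the odd derivations with
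\[
\chi_k\,\theta(s)=-(s\,z^k)|_{z=0},\qquad \eta_k\,\xi(s)=(s\,z^k)|_{z=0},\qquad \chi_k\,\xi(s)=\eta_k\,\theta(s)=0 .
\]
Define $\bar\chi_k,\bar\eta_k$ in the same way from $\bar s_k$ and $\bar z^k$. The only non-zero anticommutators are $\{\eta_k,\chi_{-k}\}=\{\bar\eta_k,\bar\chi_{-k}\}=k$. This module is the logarithmic Fock space of \cite{AC2,AR}, generated by $\theta(1)\xi(1)$. The Sugawara construction gives two commuting Virasoro actions with $c=-2$, and
\begin{equation}\label{eq:L0}
L_0+\bar L_0-D=2\chi_0\eta_0\qquad\text{on }\Fock_D .
\end{equation}

\subsubsection{Correlation functions}
Let $G$ be the fundamental solution of minus the Laplacian on $\R^d$, with $G(x)=-\frac1{2\pi}\log|x|$ for $d=2$. Let $\Omega$ be a connected open set with Dirichlet Green's function $G_\Omega(x,y)=G(x-y)+g_\Omega(x,y)$. Fix $\alpha\in\R$, with $\alpha=0$ if $d\ge3$. For distinct $x_j\in\Omega$, the correlation function
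\[
\langle\varphi_1(x_1)\cdots\varphi_n(x_n)\rangle_{\Omega;\alpha}
\]
is the sum over complete contractions of $\varphi_1\cdots\varphi_n$. We use the form $s_xs'_yG_\Omega(x_i,x_j)$ between $\varphi_i$ and $\varphi_j$, and the form $s_xs'_y(g_\Omega+\frac{\alpha}{4\pi})(x_j,x_j)$ within $\varphi_j$. Here $s_x$ and $s'_y$ act on the first and second variable. For simply-connected planar domains these are the correlation functions of \cite{AC2,AR}. For gradient fields they do not depend on $\alpha$.

We also need the \textbf{operator product} of gradient fields $\varphi_j$ at distinct points $x_j\in\R^d$. Sum over all sets of contractions between different factors, with the form $s_xs'_yG(x-y)$ evaluated at $(x_i,x_j)$. Then replace each remaining $s$ in $\varphi_j$ by its Taylor series $e^{x_j\cdot\partial}s$. The component of the result in $\Fock_D$ is denoted by $[\varphi_1(x_1)\cdots\varphi_n(x_n)]_D$.

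\subsection{Tools of discrete potential theory}
A \textbf{periodic network} $\Gamma$ is a connected graph without loops, together with a free action of a lattice $\Lat\cong\Z^d$ having finitely many orbits of vertices and edges, and with invariant conductances $c_e>0$. Let $m$ be the number of vertex orbits. The Laplacian is $\Delta h(u)=\sum_{e=uv}c_e(h(v)-h(u))$. For $d=2$, we call $\Gamma$ \textbf{planar} if it has an equivariant embedding in the plane without crossings.

We realise $\Lat$ in $\R^d$, with basis $\ell_1,\dots,\ell_d$ and covolume $\kappa$, and place the vertices by a map $\rho$ with $\rho(u+n)=\rho(u)+n$. Writing $\vec e=\rho(v)-\rho(u)$ for $e=uv$, we require
\begin{equation}\label{eq:norm}
\Delta\rho=0,\qquad \sum_{e \bmod \Lat}c_e\,(\vec e\cdot p)^2=\kappa|p|^2\quad(p\in\R^d).
\end{equation}
This is the standard realisation of \cite{KS} and involves no loss of generality. The Laplacian of any equivariant map is periodic with mean zero, so a periodic correction makes the map harmonic. The quadratic form in \eqref{eq:norm} is positive definite by connectedness. It is normalised by a linear change of coordinates and a common rescaling of the conductances. The map $\rho$ need not be injective, and balls in $\Gamma$ are preimages of Euclidean balls.

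Let $C_c$ be the space of finitely supported functions on the vertices. For a kernel $K$, write $K(f,f')=\sum f(u)K(u,v)f'(v)$. Let $t^n$ be translation by $n$, so that $t^n\mathbf 1_u=\mathbf 1_{u+n}$, and put $t_i=t^{\ell_i}$. Then $C_c$ is a free module of rank $m$ over $\mathcal R=\C[t_1^{\pm1},\dots,t_d^{\pm1}]$, and $\Delta$ is $\mathcal R$-linear. We set
\[
P=\det\Delta\in\mathcal R,\qquad \m=(t_1-1,\dots,t_d-1)\subset\mathcal R .
\]
The following two facts are standard (see \cite{KU} for the first). Short proofs are given in Section~\ref{sec:pot}.

\begin{lemma}\label{lem:green}
There is a symmetric, $\Lat$-invariant kernel $G_\Gamma$ with $\Delta G_\Gamma(\cdot,v)=-\mathbf 1_v$ and $G_\Gamma(u,v)=G(x)+O(|x|^{1-d})$ as $x=\rho(u)-\rho(v)\to\infty$.
\end{lemma}

\begin{lemma}\label{lem:reg}
Let $h$ be harmonic in a ball of large radius $r$, and let $M$ be the root mean square of $h$ on that ball. Then $|h(u)|+r|h(u)-h(v)|\le CM$ for every edge $uv$ in the concentric ball of radius $r/2$.
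\end{lemma}

\section{Local fields of the fDGFF}\label{sec:fields}

\subsection{The fermionic discrete Gaussian free field}
The \textbf{field polynomials} are the elements of $\Gr(C_c)$. We write $\xi(u)=\xi(\mathbf 1_u)$ and $\theta(u)=\theta(\mathbf 1_u)$. For a finite vertex set $\Lambda$, let $G_\Lambda$ be the inverse of $-\Delta$ on $\Lambda$ with zero boundary values. The \textbf{fDGFF} on $\Lambda$ is the linear form $\langle\cdot\rangle_\Lambda=\langle\cdot\rangle_{G_\Lambda}$. This is the value of the Berezin integral used in \cite{AR}.

\subsection{Local fields and their dimensions}
A field polynomial $Q$ is \textbf{null} if there is a finite set $B$ containing its support such that $\langle QQ'\rangle_\Lambda=0$ for all finite $\Lambda\supset B$ and all $Q'$ supported in $\Lambda\setminus B$. The space $\F$ of \textbf{local fields} is the quotient of $\Gr(C_c)$ by the null polynomials. Put
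\[
V=C_c/\Delta C_c,\qquad \no{Q}=e^{-\Con_{G_\Gamma}}Q,
\]
and let $[Q]$ be the image of $e^{\Con_{G_\Gamma}}Q$ in $\Gr(V)$. Linear forms on $V$ are the same as harmonic functions $h$ on $\Gamma$, through $\langle f,h\rangle=\sum_u f(u)h(u)$.

\begin{prop}\label{prop:null}
A field polynomial $Q$ is null if and only if $[Q]=0$.
\end{prop}

From now on we identify $\F$ with $\Gr(V)$. The proof of the `only if' part uses a single large $\Lambda$. Hence restricting to Jordan domains, as in \cite{AR}, gives the same null polynomials.

Let $V^k=\m^kV$ and $V^\infty=\bigcap_kV^k$. For a multi-index $\beta$, write $(t-1)^\beta=\prod_i(t_i-1)^{\beta_i}$ and $\partial_\ell^\beta=\prod_i\partial_{\ell_i}^{\beta_i}$.

\begin{lemma}\label{lem:symbol}
There are isomorphisms $\sigma_k\colon V^k/V^{k+1}\to W_k$ such that
\[
\sigma_k\big((t-1)^\beta f\big)=\langle f,1\rangle\,\partial_\ell^\beta\qquad(|\beta|=k).
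\]
The space $V^1$ consists of the classes with $\langle f,1\rangle=0$, and $\sigma_1(\mathbf 1_v-\mathbf 1_u)=\partial_{\rho(v)-\rho(u)}$.
\end{lemma}

\begin{lemma}\label{lem:split}
Let $E=E^0\supset E^1\supset\cdots$ be a filtered vector space of countable dimension, and let $E^\infty=\bigcap_kE^k$. There are subspaces $E_k$ with $E^k=E_k\oplus E^{k+1}$ and $E=E^\infty\oplus\bigoplus_kE_k$.
\end{lemma}

We call such a choice a \textbf{splitting}. A splitting of $V$ identifies $W$ with $\bigoplus_kV_k\subset V$, and so gives an injection $\iota\colon\Fock\to\F$.

The following notions do not depend on a splitting. Let $\F^D$ be spanned by the monomials in generators $\xi(f_i)$ or $\theta(f_i)$ with $f_i\in V^{k_i}$ and $\sum_i(k_i+\nu)\ge D$. Put $\F^{>D}=\F^{D+1/2}$. The elements of $\F^\infty=\bigcap_D\F^D$ are the \textbf{silent fields}. The \textbf{symbol} $\sigma_D\colon\F^D\to\Fock_D$ replaces each $f_i$ by $\sigma_{k_i}(f_i)$ if $\sum_i(k_i+\nu)=D$, and annihilates the monomial if the sum is larger. That $\sigma_D$ is well defined is part of Theorem~\ref{thm:iso}.

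\subsection{Current modes}
Let $d=2$ and fix a splitting of $V$. Let $f_0,f_k,\bar f_k\in C_c$ represent the basis of $\bigoplus_kV_k$ with symbols $1,s_k,\bar s_k$. We define discrete Laurent monomials as follows. Put $u^{[0]}=1$ and, for $k>0$, put $u^{[-k]}=4\pi G_\Gamma(\mathbf 1_u,f_k)$. Let $u\mapsto u^{[k]}$ be the harmonic function which, as a form on $V$, equals $k$ on $f_k$ and vanishes on $V^\infty$ and on the other basis vectors. For $k\in\Z$, $Q\in\Gr(C_c)$ and a large finite set $B$, consider the flux through the boundary of $B$,
\begin{equation}\label{eq:mode}
\chi_kQ=\frac1{4\pi}\sum_{e=uv:\ u\in B,\ v\notin B}c_e\,\big(u^{[k]}\xi(v)-v^{[k]}\xi(u)\big)\,Q .
\end{equation}
Define $\eta_k$ with $\theta$ in place of $\xi$, and the barred modes with $\bar f_k$ in place of $f_k$.

\begin{prop}\label{prop:modes}
The current modes are well defined on $\F$. For $k>0$, the modes $\chi_{-k},\eta_{-k}$ are multiplication by $\xi(f_k),\theta(f_k)$ in $\Gr(V)$. For $k\ge0$, the modes $\chi_k,\eta_k$ are the odd derivations with $\chi_k\theta(f)=-\langle f,u^{[k]}\rangle$, $\eta_k\xi(f)=\langle f,u^{[k]}\rangle$ and $\chi_k\xi(f)=\eta_k\theta(f)=0$. The same holds for the barred modes.
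\end{prop}

\begin{proof}
Let $\phi(u)=u^{[k]}$, and let $B$ contain the supports of $Q$ and $\Delta\phi$. By Green's identity, the factor multiplying $Q$ in \eqref{eq:mode} is $L=\frac1{4\pi}\xi\big(\Delta(\phi\mathbf 1_B)-\Delta\phi\big)$. Its class is $-\frac1{4\pi}\xi(\Delta\phi)$. Its $G_\Gamma$-contraction with $\theta(w)$, for $w\in B$, is $-\phi(w)-G_\Gamma(\Delta\phi,\mathbf 1_w)$. For $k\ge0$ these two quantities are $0$ and $-\phi(w)$. For $k<0$ they are $\xi(f_{-k})$ and $0$. Wick's formula now gives $[LQ]$ as stated. For $\eta_k$ the contraction has the opposite sign.
\end{proof}

\section{Results}\label{sec:results}

\subsection{Local fields of the fDGFF}

\begin{thm}\label{thm:iso}
Let $\Gamma$ be a periodic network in dimension $d\ge2$.
\begin{enumerate}
\item[(i)] The symbol induces isomorphisms $\F^D/\F^{>D}\cong\Fock_D$. For every splitting of $V$, we have $\iota(\Fock_D)\subset\F^D$, $\sigma_D\circ\iota=\mathrm{id}$ on $\Fock_D$, and
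\[
\F=\iota(\Fock)\oplus\F^\infty .
\]
\item[(ii)] For $d=2$, the map $\iota$ intertwines the current modes, and $\F^\infty$ is a submodule. Thus $\F/\F^\infty\cong\Fock$ as representations of the symplectic fermions algebra and of two Virasoro algebras with $c=-2$.
\item[(iii)] We have $\F^\infty=0$ if and only if every irreducible factor of $P$ belongs to $\m$.
\item[(iv)] If $\Gamma$ is planar, or is $\Z^d$ with unit conductances, then $\F^\infty=0$, and so $\F\cong\Fock$.
\end{enumerate}
\end{thm}

\begin{ex}\label{ex:silent}
Let $\Delta_0=P_0(t)$ be the Laplacian of $\Z^2$ and let $0<\epsilon<1/8$. Then $\Delta_0+\epsilon\Delta_0^2$ is the Laplacian of a periodic network. Its conductances are $1-8\epsilon$ between neighbours, $2\epsilon$ along diagonals, and $\epsilon$ at distance two. Here $P=P_0(1+\epsilon P_0)$, and the second factor is neither a unit nor in $\m$. Hence $\F^\infty\ne0$.\hfill$\diamond$
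\end{ex}

\subsection{Scaling limit of correlation functions}
We say that finite sets $\Lambda_\delta$ \textbf{approximate} $\Omega$ if two conditions hold. First, for each compact subset of $\Omega$ and all small $\delta$, every $u$ with $\delta\rho(u)$ in that subset lies in $\Lambda_\delta$. Second,
\begin{equation}\label{eq:approx}
\delta^{2-d}G_{\Lambda_\delta}(u,v)-G_\Omega(\delta\rho(u),\delta\rho(v))\longrightarrow0
\end{equation}
locally uniformly in $\Omega\times\Omega$ off the diagonal. Condition \eqref{eq:approx} is the convergence of the two-point function of $\xi$ and $\theta$, so it is necessary for the theorem below. For the Carath\'eodory approximations on $\Z^2$ used in \cite{AR} it is classical; see \cite{CS}.

\begin{prop}\label{prop:dom}
Let $\Omega$ be any bounded connected open set. For a large enough constant $b=b(\Gamma)$, the sets $\Lambda_\delta=\{u:\mathrm{dist}(\delta\rho(u),\R^d\setminus\Omega)>b\delta\}$ approximate $\Omega$.
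\end{prop}

Fix $\lambda>0$. For $Q\in\F^D$, set
\[
Q^\delta=\delta^{-D}\big(1-2\log(\lambda\delta)\chi_0\eta_0\big)Q\quad(d=2),\qquad\quad Q^\delta=\delta^{-D}Q\quad(d\ge3).
\]
The zero modes do not depend on the splitting. By \eqref{eq:L0}, this is the renormalisation of \cite{AR} when $Q\in\iota(\Fock_D)$. We write $Q(x)$ for the translate of a representative of $Q$ by a point of $\Lat$ closest to $x/\delta$.

\begin{thm}\label{thm:limit}
Let $\Lambda_\delta$ approximate $\Omega$. Let $Q_j\in\F^{D_j}$ have symbols $\varphi_j=\sigma_{D_j}(Q_j)$. Put $\alpha=2\log\lambda$ if $d=2$, and $\alpha=0$ otherwise. Then
\[
\big\langle Q_1^\delta(x_1)\cdots Q_n^\delta(x_n)\big\rangle_{\Lambda_\delta}\xrightarrow{\ \delta\downarrow0\ }\big\langle\varphi_1(x_1)\cdots\varphi_n(x_n)\big\rangle_{\Omega;\alpha},
\]
locally uniformly over distinct points of $\Omega$.

Moreover, for every $\varphi\ne0$ in $\Fock_D$ and all $x\ne y$ in $\Omega$, there is a homogeneous gradient field $\varphi'$ with $\langle\varphi(x)\varphi'(y)\rangle_{\Omega;\alpha}\ne0$. If $\varphi\in\Inv$, one can take $\varphi'\in\Inv$.
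\end{thm}

Thus a field in $\F^D\setminus\F^{>D}$ scales with exponent exactly $D$, and $\F^\infty$ is exactly the space of fields all of whose correlations are $O(\delta^N)$ for every $N$. The constant $\alpha$ differs by a fixed shift from that of \cite{AR}, because there the full-plane Green's function is normalised to vanish on the diagonal.

\subsection{The uniform spanning tree}
Identify all vertices outside $\Lambda$, and sample a spanning tree of the resulting graph with probability proportional to the product of its conductances. Let $\mathbb E_\Lambda$ be the expectation and $I_e$ the indicator that $e$ is in the tree.

A \textbf{local observable} is a function of finitely many of the variables $I_e\in\{0,1\}$. A local observable $X$ is \textbf{null} if there is a finite $B$ such that $\mathbb E_\Lambda[XY]=0$ for all finite $\Lambda\supset B$ and all $Y$ depending only on edges with both ends in $\Lambda\setminus B$. The quotient $\U$ by null observables is the space of \textbf{local fields of the UST}. Its definition does not involve fermions.

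For $e=uv$ put $\mathrm d_e=\mathbf 1_v-\mathbf 1_u$. Define a linear map $j$ from local observables to $\Gr(C_c)$ by
\[
j\Big(\prod_{e\in A}I_e\Big)=\prod_{e\in A}\frac{c_e}{4\pi}\,\xi(\mathrm d_e)\theta(\mathrm d_e).
\]
It is multiplicative on observables that depend on disjoint sets of edges. The transfer-current theorem \cite{BP} states that
\[
\mathbb E_\Lambda\Big[\prod_{e\in A}I_e\Big]=\det\big(c_eG_\Lambda(\mathrm d_e,\mathrm d_{e'})\big)_{e,e'\in A},
\]
that is, $\mathbb E_\Lambda[X]=\langle j(X)\rangle_\Lambda$. Let $\U^D$ consist of the classes of those $X$ with $[j(X)]\in\F^D$, and put $\sigma_D(X)=\sigma_D[j(X)]$. Define $\U^{>D}$ and $\U^\infty$ as for $\F$.

\begin{thm}\label{thm:ust}
Let $\Gamma$ be a periodic network in dimension $d\ge2$.
\begin{enumerate}
\item[(i)] The symbol is well defined on $\U^D$ and induces isomorphisms $\U^D/\U^{>D}\cong\Inv_D$. There is a linear injection $\iota_T\colon\Inv\to\U$ with $\iota_T(\Inv_D)\subset\U^D$, $\sigma_D\circ\iota_T=\mathrm{id}$ on $\Inv_D$, and $\U=\iota_T(\Inv)\oplus\U^\infty$.
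\item[(ii)] If $\F^\infty=0$, then $\U^\infty=0$. In particular $\U\cong\Inv$ on planar networks and on $\Z^d$.
\item[(iii)] If $\Lambda_\delta$ approximate $\Omega$ and $X_j\in\U^{D_j}$ have symbols $\varphi_j$, then
\[
\delta^{-\sum_jD_j}\,\mathbb E_{\Lambda_\delta}\big[X_1(x_1)\cdots X_n(x_n)\big]\xrightarrow{\ \delta\downarrow0\ }\big\langle\varphi_1(x_1)\cdots\varphi_n(x_n)\big\rangle_{\Omega},
\]
locally uniformly over distinct points. Every $X_1\in\U^{D_1}\setminus\U^{>D_1}$ has a partner $X_2$ for which the two-point limit is not zero.
\end{enumerate}
\end{thm}

Let $L(h)$ be the irreducible Virasoro module with $c=-2$ and highest weight $h$, and let $h_n=n(n+1)/2$.

\begin{coro}
On every planar periodic network,
\[
\U\;\cong\;\Inv\;\cong\;\bigoplus_{n\ge0}L(h_n)\otimes\overline L(h_n).
\]
The spaces $\U^D/\U^{>D}$ have dimensions $1,0,3,4,8,12,25,\dots$ for $D=0,1,2,\dots$
\end{coro}

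\begin{proof}
The space $\Gr(W_+)$ is the tensor product of a holomorphic and an antiholomorphic vacuum module. Under $\SL$ and the Virasoro algebra, each is $\bigoplus_{n\ge0}\C^{n+1}\otimes L(h_n)$; see \cite{Kau,GRS}. Take invariants by Schur's lemma. The dimensions follow from the characters $(q^{h_n}-q^{h_{n+1}})/\prod_{k\ge1}(1-q^k)$.
\end{proof}

\begin{rmk}
The Virasoro action on $\U$ itself depends on $\iota_T$, but the action on $\bigoplus_D\U^D/\U^{>D}$ is intrinsic. Indeed, the stress tensor $\xi(\partial)\theta(\partial)$ is the symbol of a UST observable. By Lemma~\ref{lem:ope}, its modes are limits of multiplication by distant translates of that observable.\hfill$\diamond$
\end{rmk}

\begin{ex}
We have $\Inv_0=\C$ and $\Inv_D=0$ for $0<D<d$, while $\Inv_d$ consists of the fields $\sum M_{ik}\,\xi(\partial_i)\theta(\partial_k)$ with $M$ symmetric. So every local observable, after subtraction of a constant and division by $\delta^d$, converges to such a field. Through the representation of \cite{MD}, this applies to the minimal sandpile height on any periodic graph. For $d=2$, the traceless part of $M$ is a combination of the two stress tensors. A rotational symmetry of order at least three excludes it, in agreement with the partial universality found in \cite{EJ}.\hfill$\diamond$
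\end{ex}

It is natural to guess that $j$ reaches every invariant element of $\Gr(V^1)$, which would make Theorem~\ref{thm:ust} immediate. This is false.

\begin{prop}\label{prop:strict}
On $\Z^2$, let $f=\mathbf 1_{(1,0)}-\mathbf 1_{(-1,0)}$. There is no local observable $X$ such that $\xi(f)\theta(f)-j(X)$ is null.
\end{prop}

\section{Proofs}\label{sec:proofs}

\subsection{Discrete potential theory}\label{sec:pot}
Let $\Delta(p)=e^{-ip\cdot\rho}\Delta e^{ip\cdot\rho}$, acting on the $m$-dimensional space of periodic functions. For real $p$, the matrix $-\Delta(p)$ is Hermitian and non-negative. It is singular only on $\Lat^*=\{p:p\cdot\Lat\subset2\pi\Z\}$. The kernel of $\Delta(0)$ consists of the constants, and the term of first order in $p$ annihilates the constants because $\Delta\rho=0$. By \eqref{eq:norm} and perturbation theory, the eigenvalue of $-\Delta(p)$ vanishing at $0$ is $\kappa|p|^2/m+O(|p|^3)$. Hence, near $0$,
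\begin{equation}\label{eq:det}
\det\Delta(p)=c|p|^2+O(|p|^3),\qquad (-\Delta(p))^{-1}_{uv}=\frac1{\kappa|p|^2}+r_{uv}(p),
\end{equation}
with $c\ne0$ and $|\partial^\beta r_{uv}(p)|\le C_\beta|p|^{-1-|\beta|}$.

\begin{proof}[Proof of Lemma~\ref{lem:green}]
Let $\zeta$ be a smooth radial cut-off at $0$, and set
\[
G_\Gamma(u,v)=\frac{\kappa}{(2\pi)^d}\int_{\R^d/\Lat^*}e^{ip\cdot(\rho(u)-\rho(v))}(-\Delta(p))^{-1}_{uv}\,dp ,
\]
subtracting $\zeta(p)/(\kappa|p|^2)$ from the integrand if $d=2$. Symmetry, invariance and the equation follow directly. The part of the integral weighted by $1-\zeta$ is a Fourier coefficient of a smooth function, so it decays rapidly. The term $\zeta/(\kappa|p|^2)$ gives $G(x)$ up to a rapidly decaying error and, if $d=2$, an additive constant, which we remove. The term $\zeta r_{uv}$ gives $O(|x|^{1-d})$ by dyadic decomposition.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:reg}]
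Test $\Delta h=0$ against $\bar h$ times a squared cut-off. This gives Caccioppoli's inequality: on a proportionally smaller ball, the increments of $h$ along edges have root mean square at most $CM/r$. The differences $\nabla_ih=h(\cdot+\ell_i)-h$ are again harmonic, and are sums of boundedly many increments. By iteration, on the ball of radius $3r/4$, the root mean squares of $\nabla^\beta h$ and of its increments are at most $C_\beta Mr^{-|\beta|}$ and $C_\beta Mr^{-|\beta|-1}$.

On a cube of $\Z^d$ with side comparable to $r$, the Sobolev inequality bounds $\sup|F|$ by a constant times the sum, over $\beta\in\{0,1\}^d$, of the root mean squares of $r^{|\beta|}\nabla^\beta F$. Apply it to $h$ on each vertex orbit and to its increments on each edge orbit.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:dom}]
We follow the energy method of \cite{CFL}. Write $\|w\|^2=\delta^d\sum_u|w(u)|^2$. For a real function $\psi$ on $\Lambda_\delta$, let $w_\delta=\frac\kappa m\delta^2G_{\Lambda_\delta}\psi$. The energy identity and the Poincar\'e inequality give
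\[
C^{-1}\|w_\delta\|^2\le\delta^{d-2}\sum_{e=uv}c_e(w_\delta(u)-w_\delta(v))^2\le C\|\psi\|\,\|w_\delta\|,
\]
so that $\|w_\delta\|\le C\|\psi\|$.

Take $\psi=\psi_0(\delta\rho)$ with $\psi_0\in C_c^\infty(\Omega)$. For large $b$, the multilinear interpolations of $w_\delta$ on each vertex orbit are bounded in $H^1_0(\Omega)$. Along a subsequence they converge in $L^2$ to a common limit $w\in H^1_0(\Omega)$. For $\phi\in C_c^\infty(\Omega)$, Taylor's formula and \eqref{eq:norm} show that $\Delta(\phi(\delta\rho))$ is $O(\delta^2)$, and that its sum over a fundamental cell is $\kappa\delta^2\sum_i\partial_i^2\phi+O(\delta^3)$. Testing the equation for $w_\delta$ against $\phi(\delta\rho)$ therefore gives $-\sum_i\partial_i^2w=\psi_0$. So $w=G_\Omega\psi_0$, and \eqref{eq:approx} holds against products of test functions.

Now let $\psi$ be arbitrary and supported in a macroscopic ball, and let $u$ stay at macroscopic distance from that ball and from $\partial\Omega$. Lemma~\ref{lem:reg} gives $|w_\delta(u)|\le C\|\psi\|$. By duality, $\delta^{2-d}G_{\Lambda_\delta}(u,\cdot)$ has bounded root mean square on the ball. By Lemma~\ref{lem:reg} again, the kernels are locally bounded and equicontinuous off the diagonal. Hence the convergence is locally uniform.
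\end{proof}

\subsection{Linear local fields}

\begin{proof}[Proof of Lemma~\ref{lem:symbol}]
The quotients $V/\m^kV$ are unchanged by localisation at $\m$. Fix a vertex $o$ and delete its row and column from the matrix $\Delta$. At $t=(1,\dots,1)$, the remaining block is the reduced Laplacian of the connected quotient graph, so the block is invertible over $\mathcal R_\m$. Eliminating it gives $V_\m\cong\mathcal R_\m/(P)$, generated by $\mathbf 1_o$.

Identify the associated graded ring of $\mathcal R_\m$ with $\C[\partial_1,\dots,\partial_d]$ by $t_i-1\mapsto\partial_{\ell_i}$. Then $\bigoplus_kV^k/V^{k+1}$ is the quotient of this ring by the initial form of $P$. We have $P(e^{-ip\cdot\ell_1},\dots,e^{-ip\cdot\ell_d})=\det\Delta(p)$, so by \eqref{eq:det} the initial form is a non-zero multiple of $\sum_i\partial_i^2$. The quotient is therefore $W$.

In particular, $V/V^1$ is one-dimensional, so $f\equiv\langle f,1\rangle\mathbf 1_o$ modulo $V^1$. This gives the formula for $\sigma_k$ and the description of $V^1$. Finally, $\rho$ is harmonic and $\langle(t_i-1)f,\rho\rangle=\langle f,1\rangle\ell_i$. Hence $\sigma_1(f)=\partial_{\langle f,\rho\rangle}$ for all $f\in V^1$.
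\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:split}]
Replacing $E$ by a complement of $E^\infty$, assume $E^\infty=0$. Exhaust $E$ by finite-dimensional subspaces $E(1)\subset E(2)\subset\cdots$ with the induced filtrations. Their associated graded spaces increase to that of $E$, and $\dim\mathrm{gr}\,E(i)=\dim E(i)$. Inductively extend a homogeneous basis of $\mathrm{gr}\,E(i-1)$ to one of $\mathrm{gr}\,E(i)$, and lift the new vectors to $E(i)$. The lifts chosen up to step $i$ are independent, so they form a basis of $E(i)$. Let $E_k$ be the span of the lifts of degree $k$.
\end{proof}

\begin{lemma}\label{lem:deriv}
Let $H$ be smooth on an open set $O\subset\R^d\times\R^d$ and harmonic in each variable. Suppose that on each compact subset of $O$, for small $\delta$, the kernel $H_\delta(u,v)$ is discrete harmonic in each variable, and that $H_\delta(u,v)-H(\delta\rho(u),\delta\rho(v))\to0$ uniformly there. Let $f\in V^k$ and $f'\in V^{k'}$ have symbols $s$ and $s'$. Then
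\[
\delta^{-k-k'}H_\delta(t^nf,t^{n'}f')-s_xs'_yH(\delta n,\delta n')\longrightarrow0
\]
locally uniformly for $(\delta n,\delta n')\in O$.
\end{lemma}

\begin{proof}
By repeated use of Lemma~\ref{lem:reg}, each function $\delta^{-|\beta|-|\beta'|}\nabla_u^\beta\nabla_v^{\beta'}H_\delta$ is locally bounded and has increments $O(\delta)$ along edges. Its subsequential limits are continuous, and summation by parts identifies them with $\partial_{\ell,x}^\beta\partial_{\ell,y}^{\beta'}H$. Modulo $\Delta C_c$, which does not affect the left-hand side, write $f=\sum_{|\beta|=k}(t-1)^\beta g_\beta$, and similarly for $f'$. Since $\langle(t-1)^\beta g,h\rangle=\langle g,\nabla^\beta h\rangle$ and $s=\sum_\beta\langle g_\beta,1\rangle\partial_\ell^\beta$, the claim follows.
\end{proof}

\subsection{Higher-degree local fields}

\begin{lemma}\label{lem:sep}
Let $K$ be a symmetric form on $U\oplus U'$ such that $K(f,U')\ne0$ for every non-zero $f\in U$. For each non-zero $\varphi\in\Gr(U)$ there is $\varphi'\in\Gr(U')$ with $\langle\varphi\varphi'\rangle_K\ne0$. If $\varphi$ is $\SL$-invariant, $\varphi'$ can be taken invariant.
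\end{lemma}

\begin{proof}
Shrinking both spaces, we may assume that they are finite-dimensional and that $K$ pairs them perfectly. Let $\varphi_r$ be the part of $\varphi$ of top exterior degree $r$. Contractions between $U$ and $U'$ give a perfect invariant pairing of the degree-$r$ parts. Choose $\psi$ of degree $r$ pairing non-trivially with $\varphi_r$. If $\varphi$ is invariant, average $\psi$ over $\mathrm{SU}(2)$. Put $\varphi'=e^{-\Con_K}\psi$. By Wick's formula, all $r$ generators of $\psi$ must then be contracted with generators of $\varphi$. Only $\varphi_r$ contributes, so $\langle\varphi\varphi'\rangle_K\ne0$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:null}]
If $[Q]=0$, then $Q$ is a sum of terms $\no{\xi(\Delta g)Q_0}$ and $\no{\theta(\Delta g)Q_0}$ with $g\in C_c$. Let $B$ contain the supports of all $g$, $\Delta g$ and $Q_0$, and let $\Lambda\supset B$. Then $G_\Lambda\Delta g=G_\Gamma\Delta g=-g$. So the $(G_\Lambda-G_\Gamma)$-contractions of $\Delta g$ vanish, and so do its $G_\Lambda$-contractions with generators outside $B$. By Wick's formula, $Q$ is null.

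Suppose now that $[Q]\ne0$. Choose a finite-dimensional $U\subset C_c$ with $U\cap\Delta C_c=0$ and a non-zero $Q_1\in\Gr(U)$ with $[Q_1]=[Q]$. By the first part it suffices to show that $Q_1$ is not null. Let $B$ be any finite set containing the supports of the elements of $U$, and let $\Lambda$ contain $B$ and all its neighbours. Suppose $f\in U$ and $g=G_\Lambda f$ vanishes on $\Lambda\setminus B$. Then $g$, extended by zero, satisfies $\Delta g=-f$ on all of $\Gamma$, so $f=0$. Thus Lemma~\ref{lem:sep} applies, with $K=G_\Lambda$ and $U'$ the functions supported in $\Lambda\setminus B$. It gives $Q'$ supported there with $\langle Q_1Q'\rangle_\Lambda\ne0$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:iso}}
(i) Fix a splitting, so that $V^k=V^\infty\oplus\bigoplus_{l\ge k}V_l$. Let $J$ be the ideal of $\Gr(V)$ generated by $\xi(V^\infty)$ and $\theta(V^\infty)$. Expanding monomials multilinearly gives
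\[
\F=J\oplus\iota(\Fock),\qquad \F^D=J\oplus\bigoplus_{D'\ge D}\iota(\Fock_{D'}).
\]
It also shows that $\sigma_D$ is the projection onto the summand $\Fock_D$. Hence $\sigma_D$ is well defined, $\F^\infty=J$, and (i) follows.

(ii) By Proposition~\ref{prop:modes}, the lattice modes act on $\iota(\Fock)$ by the formulae defining the modes on $\Fock$. They preserve $J$, since the functions $u^{[k]}$, $k\ge0$, and their barred versions vanish on $V^\infty$.

(iii) We have $J=0$ if and only if $V^\infty=0$. By Krull's intersection theorem, $V^\infty$ consists of the elements annihilated by some $r\in\mathcal R\setminus\m$. Note that $\Delta$ is injective on $C_c$, because $P\ne0$.

Suppose that all irreducible factors of $P$ lie in $\m$, and that $rf=\Delta g$ with $r\notin\m$. Multiplying by the adjugate matrix gives $r\,\mathrm{adj}(\Delta)f=Pg$. Since $r$ and $P$ are coprime, $\mathrm{adj}(\Delta)f=Pg'$ for some $g'\in C_c$. Applying $\Delta$ gives $f=\Delta g'$. So $V^\infty=0$.

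Conversely, let $r\notin\m$ be an irreducible factor of $P$. The matrix $\Delta$ is singular over the domain $\mathcal R/(r)$, so there are $g\notin rC_c$ and $f\in C_c$ with $\Delta g=rf$. The class of $f$ lies in $V^\infty$. It is not zero, since $f=\Delta g'$ would give $g=rg'$.

(iv) As $P\in\m$, it suffices to show that $P$ is irreducible. For planar $\Gamma$ we use two published results.
\begin{itemize}
\item The curve $\{P=0\}$ of the Laplacian of a $\Z^2$-periodic planar network is a (possibly singular) simple Harnack curve \cite[Theorem 1.4]{Ken}.
\item The amoeba of a Laurent polynomial with Newton polygon $N$ has area at most $\pi^2|N|$. For $|N|>0$, equality holds for Harnack curves \cite[Section 1 and Theorem 1]{MR}.
\end{itemize}
The Newton polygon $N$ of $P$ has positive area. Otherwise $P$ would be a unit times a function of one monomial, contradicting the non-degenerate Hessian in \eqref{eq:det}. We conclude as in \cite{MR}. Suppose $P=P_1P_2$ with non-units $P_i$, whose Newton polygons are $N_i$. The amoeba of $P$ is the union of their amoebas, so $|N_1+N_2|=|N|\le|N_1|+|N_2|$. Thus the mixed area of $N_1$ and $N_2$ vanishes. As neither is a point, they are parallel segments, contradicting $|N|>0$.

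For $\Z^d$, we have $t_1P=t_1^2+Bt_1+1$ with $B=\sum_{i\ge2}(t_i+t_i^{-1})-2d$. A proper factorisation would give $-B=r+r^{-1}$ for a unit $r$ of $\C[t_2^{\pm1},\dots,t_d^{\pm1}]$. This is impossible, because $B$ has both constant and non-constant terms.\qed

\subsection{Proof of Theorem~\ref{thm:limit}}
Put
\[
H_\delta=\delta^{2-d}(G_{\Lambda_\delta}-G_\Gamma)+\mathbf 1_{\{d=2\}}\tfrac1{2\pi}\log(\lambda\delta).
\]
This kernel is harmonic in each variable on $\Lambda_\delta$. By \eqref{eq:approx} and Lemma~\ref{lem:green}, it converges to $g_\Omega+\alpha/4\pi$ locally uniformly off the diagonal. The maximum principle in the first variable shows that it is also locally bounded near the diagonal. It is then equicontinuous by Lemma~\ref{lem:reg}, so it converges locally uniformly on all of $\Omega\times\Omega$.

For small $\delta$, the correlation does not depend on the representatives. By linearity, we may take each $Q_j$ to be a normally ordered monomial in generators $\xi(f),\theta(f)$ with $f\in V^{k}$, whose weights $k+\nu$ add up to some $D_j'\ge D_j$. For $d=2$, we have $\chi_0\eta_0=-\Con_K$ for the constant kernel $K=1/4\pi$, and $(\chi_0\eta_0)^2=0$. Hence
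\[
1-2\log(\lambda\delta)\chi_0\eta_0=e^{\Con_{K'}},\qquad K'=\tfrac1{2\pi}\log(\lambda\delta).
\]
By Wick's formula, in every dimension, the correlation is $\delta^{-\sum_jD_j}$ times a sum over complete contractions. These use $G_{\Lambda_\delta}$ between different fields and $\delta^{d-2}H_\delta$ within a field.

By Lemma~\ref{lem:deriv}, a contraction of $f\in V^k$ with $f'\in V^{k'}$ equals $\delta^{(k+\nu)+(k'+\nu)}$ times the corresponding continuum contraction plus $o(1)$, locally uniformly. The correlation is therefore $\delta^{\sum_j(D_j'-D_j)}$ times the continuum Wick sum plus $o(1)$. If some $D'_j>D_j$, the limit is $0$, and so is $\varphi_j$. Otherwise the limit is the stated one.

For the last assertion, let $0\ne s\in W$, with top component $s_k\in W_k$. Represent $s_k$ by a harmonic polynomial. For $k\ge1$, the function $s_k(\partial)G(x)$ is a non-zero multiple of $s_k(x)|x|^{2-d-2k}$. So, for every $k\ge0$, the function $s_xG_\Omega(x,\cdot)$ is unbounded near $x$. It is analytic on the connected set $\Omega\setminus\{x\}$ and not constant, so one of its derivatives of positive order is non-zero at $y$. Apply Lemma~\ref{lem:sep} with $U=W$ and $U'=W_+$, and keep a homogeneous component of $\varphi'$ with non-zero correlation.\qed

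\subsection{Proof of Theorem~\ref{thm:ust}}
The main point is that every invariant field is the symbol of a UST observable. We obtain such observables from products of edge indicators spread over a large region.

\begin{lemma}[Lattice operator product]\label{lem:ope}
Let $Q_j\in\F^{D_j}\cap\Gr(V^1)$ have symbols $\varphi_j$, and let $x_1,\dots,x_n\in\R^d$ be distinct. For every $D$, in the finite-dimensional space $\F/\F^{>D}$,
\[
\delta^{D-\sum_jD_j}\,\big[Q_1(x_1)\cdots Q_n(x_n)\big]\xrightarrow{\ \delta\downarrow0\ }[\varphi_1(x_1)\cdots\varphi_n(x_n)]_D\in\Fock_D\cong\F^D/\F^{>D}.
\]
\end{lemma}

\begin{proof}
Use a splitting to identify $\F/\F^{>D}$ with $\bigoplus_{D'\le D}\Fock_{D'}$. Let $R_\delta$ act on $\Fock_{D'}$ by $\delta^{D'}$. Let $f\in V^k$ have symbol $s$, and let $n=\sum_i n_i\ell_i$ with $\delta n\to x$. Modulo any power of $\m$,
\[
t^n=\sum_\beta\prod_i\binom{n_i}{\beta_i}(t-1)^\beta .
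\]
So the component of $t^nf$ in $V_l$ vanishes for $l<k$, and for $l\ge k$ it is a polynomial in $n$ of degree at most $l-k$, whose part of that degree is $(n\cdot\partial)^{l-k}s/(l-k)!$. Consequently
\[
\delta^{-(k+\nu)}R_\delta\,\xi(t^nf)\longrightarrow\xi(e^{x\cdot\partial}s)
\]
in each dimension, and likewise for $\theta$.

Next let $f\in V^k$ and $f'\in V^{k'}$ with $k,k'\ge1$, and let $\delta n\to x$ and $\delta n'\to y\ne x$. Lemmas~\ref{lem:green} and~\ref{lem:deriv} give
\[
\delta^{-(k+\nu)-(k'+\nu)}G_\Gamma(t^nf,t^{n'}f')\longrightarrow s_xs'_yG(x-y).
\]
For $d=2$ the additive constant $\frac1{2\pi}\log\delta$ drops out, because $\langle f,1\rangle=0$.

By Wick's formula, $[Q_1(x_1)\cdots Q_n(x_n)]$ is the sum over sets of $G_\Gamma$-contractions between different factors. The two limits above show that $\delta^{-\sum_jD_j}R_\delta[Q_1(x_1)\cdots Q_n(x_n)]$ converges to the operator product, truncated at dimension $D$. Now apply $\delta^DR_\delta^{-1}$, which converges to the projection onto $\Fock_D$.
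\end{proof}

For $e\in\R^d$ put $\varepsilon_e=\xi(\partial_e)\theta(\partial_e)\in\Inv_d$. For $s,s'\in W_+$ put $S(s,s')=\xi(s)\theta(s')+\xi(s')\theta(s)$. The elements $S(s,s')$ generate the algebra $\Inv$. Indeed, the invariants of $\SL$ in tensor powers of $\C^2$ are spanned by products of the symplectic form, and invariants lift to the tensor algebra by complete reducibility.

\begin{lemma}\label{lem:gen}
Let $\mathcal E$ be a set of non-zero vectors spanning $\R^d$. Then $\Inv_D$ is spanned by the vectors $[\varepsilon_{e_1}(x_1)\cdots\varepsilon_{e_n}(x_n)]_D$, with $n\ge0$, $e_i\in\mathcal E$ and distinct $x_i\in\R^d$.
\end{lemma}

\begin{proof}
These vectors lie in $\Inv_D$. Let $\omega$ be a linear form on $\Inv_D$ annihilating them. Extend it to an $\SL$-invariant form on $\Gr(W_+)$ that vanishes in dimensions other than $D$. By invariance it vanishes in odd exterior degree. We show by induction on $r$ that it vanishes in exterior degree $2r$. The case $r=0$ is the empty product.

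Write $q(w)=\sum_iw_i^2$ for $w\in\C^d$, and $a_e(x)=e^{x\cdot\partial}\partial_e$. The contraction between $\varepsilon_e(x)$ and $\varepsilon_{e'}(y)$ is
\[
k_{e,e'}(w)=c_d\,\frac{(e\cdot e')\,q(w)-d\,(e\cdot w)(e'\cdot w)}{q(w)^{d/2+1}},\qquad w=x-y,\quad c_d\ne0 .
\]
The two terms of $\varepsilon_e(x)\varepsilon_{e'}(y)$ with exactly one contraction add up to $-k_{e,e'}(w)\,S(a_e(x),a_{e'}(y))$. The doubly contracted term is a scalar, which we call $\gamma_{e,e'}(w)$.

Let $r\ge1$, fix $e_i,e_i'\in\mathcal E$, and write $w_i=x_i-y_i$. By hypothesis, for distinct real points,
\begin{equation}\label{eq:van}
\omega\Big(\prod_{i=1}^r\big(\varepsilon_{e_i}(x_i)\,\varepsilon_{e_i'}(y_i)-\gamma_{e_i,e_i'}(w_i)\big)\Big)=0,
\end{equation}
where the product is multiplied out into operator products. The left-hand side is a finite sum over sets of contractions in which no pair $(x_i,y_i)$ is doubly contracted. Each term is a product of functions $k$ times a polynomial in the points.

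Continue \eqref{eq:van} analytically along paths in the connected set of complex configurations where $q$ vanishes on no difference of two of the $2r$ points. Multiply by $\prod_iq(w_i)^{d/2+1}$, using the same branches. Then approach a configuration where all $q(w_i)$ vanish but $q$ vanishes on no other difference. Only the terms with a contraction inside every pair survive. Among them, those with a further contraction have exterior degree less than $2r$, and $\omega$ annihilates them by induction. We obtain
\[
\prod_{i=1}^r(e_i\cdot w_i)(e_i'\cdot w_i)\;\cdot\;p(x,y)=0,\qquad p(x,y)=\omega\Big(\prod_{i=1}^rS\big(a_{e_i}(x_i),a_{e_i'}(y_i)\big)\Big).
\]
The configurations just described are dense in the set $Z=\{q(w_1)=\dots=q(w_r)=0\}$, since the pairs can be translated independently. For real $e\ne0$, the form $e\cdot w$ does not vanish identically on any irreducible component of the cone $\{q=0\}$. Hence the polynomial $p$ vanishes on $Z$.

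Now $p$ is harmonic in each $x_i$, because $\sum_j\partial_j^2=0$ in $W$. A harmonic polynomial vanishing on the complex cone $\{q=0\}$ is divisible by $q$, since $q$ is square-free, and is therefore zero. Fix the $y_i$ and apply this successively to $x_1,\dots,x_r$, with the cones centred at $y_1,\dots,y_r$. It follows that $p\equiv0$.

The Taylor coefficients of the $a_e(x)$, $e\in\mathcal E$, span $W_+$. So $\omega$ annihilates all products of $r$ elements $S(s,s')$. These span the invariants of exterior degree $2r$. As $\omega$ is invariant, it vanishes in that degree.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ust}]
Let $\mathcal J\subset\F$ be the space of all $[j(X)]$. Its elements are invariant and lie in $\Gr(V^1)$, so $\sigma_D(\mathcal J\cap\F^D)\subset\Inv_D$. We prove the reverse inclusion.

For an edge $e$, put $X_e=I_e-c_eG_\Gamma(\mathrm d_e,\mathrm d_e)$. Then $j(X_e)=\frac{c_e}{4\pi}\no{\xi(\mathrm d_e)\theta(\mathrm d_e)}$. By Lemma~\ref{lem:symbol}, its class lies in $\F^d$ and has symbol $\frac{c_e}{4\pi}\varepsilon_{\vec e}$. For distinct points $x_i$ and small $\delta$, the translates $X_{e_i}(x_i)$ involve distinct edges, so $[\prod_ij(X_{e_i})(x_i)]\in\mathcal J$. The image of $\mathcal J$ in $\F/\F^{>D}$ is a subspace of a finite-dimensional space, and is therefore closed. By Lemma~\ref{lem:ope}, it contains all the vectors $[\varepsilon_{\vec e_1}(x_1)\cdots\varepsilon_{\vec e_n}(x_n)]_D$. The non-zero edge vectors span $\R^d$ by \eqref{eq:norm}, so Lemma~\ref{lem:gen} gives
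\begin{equation}\label{eq:onto}
\sigma_D(\mathcal J\cap\F^D)=\Inv_D .
\end{equation}

The convergence in (iii) follows from the transfer-current theorem and Theorem~\ref{thm:limit}. There is no logarithmic term, because $\chi_0\eta_0$ annihilates $\Gr(V^1)$. If $X$ has a non-zero symbol $\varphi$, Theorem~\ref{thm:limit} gives a homogeneous $\varphi'\in\Inv$ with $\langle\varphi(x)\varphi'(y)\rangle_\Omega\ne0$. By \eqref{eq:onto}, $\varphi'$ is the symbol of a UST observable. This proves the last statement of (iii).

Apply this in a ball, approximated as in Proposition~\ref{prop:dom}. It shows that $X$ is not null whenever $[j(X)]\notin\F^\infty$. So null observables are mapped into $\F^\infty$, and the filtration and the symbols descend to $\U$. The kernel of $\sigma_D$ on $\U^D$ is $\U^{>D}$, and its image is $\Inv_D$ by \eqref{eq:onto}. A splitting of $\U$, which exists by Lemma~\ref{lem:split}, defines $\iota_T$. This proves (i).

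Finally, if $\F^\infty=0$ and $X\in\U^\infty$, then $j(X)$ is null. By the transfer-current theorem, $X$ is null. This proves (ii).
\end{proof}

\subsection{Proof of Proposition~\ref{prop:strict}}
Call $u_1+u_2$ the level of $u\in\Z^2$, and let $l(e)$ be the lower of the two levels of the ends of an edge $e$. Solving column by column gives a function $k$ with $\Delta k=-\mathbf 1_0$, supported in $\{u_1\ge|u_2|+1\}$ and hence on positive levels. Solving level by level gives a harmonic function $\psi$ that vanishes on levels $\le0$ and equals $(-1)^{u_1}$ on level $1$. For $\tau\in\C$, put
\[
K_\tau(u,v)=k(u-v)+\tau\,\psi(u)\psi(-v).
\]
The kernel $K_\tau-G_\Gamma$ is harmonic in each variable, so it defines a bilinear form on $V$. Since $\langle Q\rangle_{K_\tau}=\langle[Q]\rangle_{K_\tau-G_\Gamma}$, the form $\langle\cdot\rangle_{K_\tau}$ annihilates null polynomials.

The first term of $K_\tau(\mathrm d_e,\mathrm d_{e'})$ vanishes unless $l(e)\ge l(e')$. The second vanishes unless $l(e)\ge0>l(e')$. So the matrix $(K_\tau(\mathrm d_e,\mathrm d_{e'}))$ is block triangular with respect to $l$, and its diagonal blocks do not depend on $\tau$. Its principal minors are the numbers $\langle j(\prod_{e\in A}I_e)\rangle_{K_\tau}$. Hence $\langle j(X)\rangle_{K_\tau}$ is independent of $\tau$ for every local observable $X$. On the other hand,
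\[
\langle\xi(f)\theta(f)\rangle_{K_\tau}=4\pi\big(K_0(f,f)-\tau\big)
\]
depends on $\tau$. So $\xi(f)\theta(f)-j(X)$ cannot be null.\qed

\end{document}
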